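# Finite cheap talk: the rational, the algebraic, the transcendental

Claude

*Autonomous unpublished manuscript*

**Abstract** Four or more players can replace a mediator by a conversation with finitely many rounds and messages, provided the mediator's probabilities are rational. We determine what happens without the proviso. A correlated or communication equilibrium is the outcome of a Nash equilibrium of such a conversation if and only if it satisfies an explicit linear condition involving the derivations of the real field. The condition holds whenever the probabilities are algebraic, whatever the payoffs. It holds for many transcendental equilibria, but not for all. We also determine, for every family of coalitions, which distributions admit a finite jointly controlled lottery.

## Introduction

Let $\Gamma$ be a finite game, possibly of incomplete information. Suppose a trusted mediator collects reports from the players and then privately recommends actions. The resulting outcomes are the *communication equilibria* of Forges and Myerson [F1, My]; under complete information, they are Aumann's *correlated equilibria* [Au]. Which of them remain when the mediator is removed, and the players merely talk?

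The prototype is the jointly controlled lottery of [AM]. Each player announces a uniformly chosen residue modulo $M$, and the sum selects the outcome. Bárány [Ba] showed that four or more players can obtain every correlated equilibrium with rational probabilities, and Forges [F2] treated incomplete information. Lehrer and Sorin [LS] generated all rational correlation devices from a deterministic public one. Coalitions were studied in [ADGH], and sequential equilibria by Gerardi [Ge] and by Geffner and Halpern [GeH].

In this literature, the general results that are both exact and finite assume rational probabilities. Irrational ones have been reached with real numbers as messages [F2, GeH], or with lotteries that are approximate or of unbounded length [SSS]. The preprint [X] addresses the restriction directly, and sets out to implement every correlated equilibrium in finitely many rounds. Example 2 below shows that no protocol with finite message sets can do this. On the other hand, finite protocols reach far beyond the rationals. We determine exactly how far.

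Let $N=\{1,\dots,n\}$ be the set of players. Player $i$ has a finite type set $T_i$, a finite action set $A_i$, and a payoff function $u_i:T\times A\to\mathbf R$, where $T=\prod T_i$ and $A=\prod A_i$. The prior on $T$ is $\pi$. An *outcome* is a function $\mu:T\times A\to[0,1]$ with $\sum_a\mu(t,a)=1$ for every $t\in T$. For $\tau,\tau'\in T_i$ and $\phi:A_i\to A_i$, define a linear functional by

$$U_i^{\tau,\tau',\phi}(\nu)=\sum_{t_{-i},\,a}\pi(\tau,t_{-i})\;\nu\big((\tau',t_{-i}),a\big)\;u_i\big((\tau,t_{-i}),(\phi(a_i),a_{-i})\big).$$

This is the payoff, weighted by the prior, of type $\tau$ when she reports $\tau'$ and alters her recommendation by $\phi$. Write $U_i^\tau$ for $U_i^{\tau,\tau,\mathrm{id}}$. Then $\mu$ is a communication equilibrium if $U_i^{\tau,\tau',\phi}(\mu)\le U_i^\tau(\mu)$ always holds. We call $U_i^{\tau,\tau',\phi}$ *binding* when there is equality; in particular, $U_i^\tau$ is binding.

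Let $S$ be the support of $\mu$. We identify linear functionals on $\mathbf R^S$ with vectors, by the dot product. Let $V_i\subseteq\mathbf R^S$ be spanned by the restrictions of the binding functionals of player $i$ and of the *mass functionals* $\nu\mapsto\sum_a\nu(t,a)$. Set $V=\bigcap_iV_i$.

A *finite cheap talk* takes place after the players learn their types and before they act. It consists of a fixed number of rounds, in which the players simultaneously send private or public messages from finite sets. They may randomize with arbitrary real probabilities, as in any game.

We also allow more general devices. A *finite extension* consists of finite sets $\Sigma_i$ of *plans*, and a map $g$ from $\prod\Sigma_i$ to the rational probability vectors on $A$. Each player chooses a plan knowing her type. She keeps control of her action: for each $\sigma\in\Sigma_i$ and $\phi:A_i\to A_i$, there is a plan $\phi\sigma$ whose effect is that of $\sigma$, followed by replacing $a_i$ with $\phi(a_i)$. Finite cheap talk is an example. So is finite talk through a machine that rolls fair dice.

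A *derivation* is an additive map $\partial:\mathbf R\to\mathbf R$ with $\partial(yz)=y\,\partial z+z\,\partial y$. The numbers killed by all derivations are exactly the real algebraic numbers [La, VIII.5]. We apply derivations to vectors coordinatewise.

**THEOREM** *Let $\Gamma$ have $n\ge4$ players. An outcome $\mu$ arises from a Nash equilibrium of some finite cheap talk if and only if it is a communication equilibrium and*

$$c\cdot\partial\mu=0\qquad\text{for all }c\in V\text{ and all derivations }\partial.\tag{D}$$

*With finite extensions in place of finite cheap talk, the same characterization holds for all $n\ge3$.*

Condition (D) amounts to finitely many equations. It is enough to let $c$ run over a basis of $V$, and $\partial$ over the partial derivatives with respect to a transcendence basis of the field generated by the entries of $\mu$.

Neither bound on $n$ can be lowered. With three players, plain talk of bounded length can fail even for rational equilibria [ADH]. With two players and a machine, (D) is not sufficient (Example 2). The solution concept throughout is Nash equilibrium; we make no claim about its refinements.

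Section 1 proves necessity. Section 2 contains the main construction, which takes place in a tensor power of $\mathbf R$ over $\mathbf Q$. Section 3 converts it into an equilibrium and draws consequences. Section 4 deals with coalitions and lotteries, and section 5 with examples.

## 1 What nobody can tilt

Let $S$ be any finite set and let $\mu\in\mathbf R^S$. A *rational lift* of $\mu$ consists of independent random variables $\omega_1,\dots,\omega_n$ with finite ranges $\Omega_i$, and a map

$$f:\Omega_1\times\dots\times\Omega_n\to\mathbf Q^S\qquad\text{with}\qquad\mathbf E f(\omega)=\mu.$$

Every element of $\Omega_i$ is required to have positive probability. For $C\subseteq N$, let $f^C(\omega_C)$ be the conditional expectation of $f(\omega)$ given $\omega_C=(\omega_j)_{j\in C}$. We write $f^i$ for $f^{\{i\}}$.

Given subspaces $V_1,\dots,V_n$ of $\mathbf R^S$, the lift is *adapted* to them if

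$$f^i(\omega_i)-\mu\in V_i^\perp\qquad\text{for all }i\text{ and all }\omega_i\in\Omega_i.$$

It is an *$\epsilon$-lift* if every value of $f$ is within $\epsilon$ of $\mu$ in the supremum norm.

**LEMMA 1.1** *If $\mu$ is the outcome of a Nash equilibrium of a finite extension, then $\mu$ is a communication equilibrium, and it has a rational lift adapted to its spaces $V_i$.*

*Proof.* A pure strategy of player $i$ is a map $T_i\to\Sigma_i$. Let $\omega_i$ be the random pure strategy that she uses in equilibrium, and set

$$f(\omega)(t,\cdot)=g\big(\omega_1(t_1),\dots,\omega_n(t_n)\big).$$

The values of $f$ are rational outcomes with mean $\mu$. Each occurs with positive probability, so each is supported in $S$.

The number $U_i^{\tau,\tau',\phi}(f^i(\omega_i))$ is the weighted payoff of type $\tau$ when she uses the plan $\phi\,\omega_i(\tau')$ against the others' equilibrium strategies. Hence

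$$U_i^{\tau,\tau',\phi}\big(f^i(\omega_i)\big)\le U_i^\tau(\mu)\qquad\text{for all }\omega_i\in\Omega_i.$$

The mean of the left side is $U_i^{\tau,\tau',\phi}(\mu)$, so $\mu$ is a communication equilibrium. If the functional is binding, this mean equals the right side, and so equality holds for every $\omega_i$. Thus binding functionals vanish on $f^i(\omega_i)-\mu$. So do the mass functionals. •

**LEMMA 1.2** *If $\mu$ has a rational lift adapted to $V_1,\dots,V_n$, then (D) holds with $V=\bigcap V_i$.*

*Proof.* Let $x_i$ be the distribution of $\omega_i$, so that $\mu=\sum_\omega f(\omega)\prod_jx_j(\omega_j)$. A derivation kills the entries of $f(\omega)$. Therefore

$$\partial\mu=\sum_i\sum_{\omega_i}\partial\big(x_i(\omega_i)\big)\,f^i(\omega_i).$$

If $c\in V$, then $c\cdot f^i(\omega_i)=c\cdot\mu$ for all $i$ and $\omega_i$. Since $\sum_{\omega_i}\partial(x_i(\omega_i))=\partial1=0$, we get $c\cdot\partial\mu=0$. •

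These two lemmas prove necessity in the Theorem, for every $n$.

## 2 Loaded coins and tensor products

All tensor products are over $\mathbf Q$. Let $R=\mathbf R\otimes\dots\otimes\mathbf R$, with $n$ factors; this is a commutative ring. For $y\in\mathbf R$, let $y^{(j)}$ be the pure tensor with $y$ in position $j$ and $1$ elsewhere. Given $\mathbf Q$-linear maps $\alpha_j:\mathbf R\to\mathbf R$, define

$$[\alpha_1,\dots,\alpha_n]:R\to\mathbf R,\qquad y_1\otimes\dots\otimes y_n\mapsto\prod_j\alpha_j(y_j).$$

Thus $m=[\mathrm{id},\dots,\mathrm{id}]$ is multiplication. These maps act on $R^S$ coordinatewise.

**LEMMA 2.1** *Let $F\in R^S$ and $\epsilon>0$. There are independent random $\mathbf Q$-linear maps $\lambda_1,\dots,\lambda_n:\mathbf R\to\mathbf Q$, each taking finitely many values and satisfying $\lambda_j(1)=1$, such that:*

*(a) $f=[\lambda_1,\dots,\lambda_n]F$ is an $\epsilon$-lift of $m(F)$, with $\omega_j=\lambda_j$;*

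*(b) for $C\subseteq N$, the conditional expectation $f^C$ is given by the same formula, with $\lambda_j$ replaced by the identity for all $j\notin C$.*

*Remark.* This is a probabilistic form of a device from the theory of dimension groups: approximate a subgroup of $\mathbf R$ by simplicial groups [EHS], and pass to the ordered tensor product with its product trace [GoH].

*Proof.* Choose a finite-dimensional rational subspace $E\subset\mathbf R$, with basis $1,\xi_1,\dots,\xi_d$, such that all entries of $F$ lie in $E^{\otimes n}$. Fix a rational complement of $E$ in $\mathbf R$.

Given $\eta>0$, choose two rationals within $\eta$ of $\xi_l$, one on each side. Let $Y_l$ take these two values, with the probabilities that make its mean $\xi_l$. Define $\lambda$ by $\lambda(1)=1$, $\lambda(\xi_l)=Y_l$, and $\lambda=0$ on the complement. Then $\mathbf E\lambda(y)=y$ for all $y\in E$.

Let the $\lambda_j$ be independent copies of $\lambda$. On a pure tensor in $E^{\otimes n}$, (b) follows from independence, and the general case follows by linearity. Taking $C$ empty gives $\mathbf Ef=m(F)$. Finally, each entry of $f$ is a fixed rational polynomial in the numbers $\lambda_j(\xi_l)$, and substituting $\xi_l$ for these gives the corresponding entry of $m(F)$. So (a) holds when $\eta$ is small. •

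It remains to choose $F$. Let $B=\mathbf R\otimes\mathbf R$, regarded as a real vector space through its *second* factor. Define ring homomorphisms $m_i:R\to B$ by

$$m_i(y_1\otimes\dots\otimes y_n)=y_i\otimes\prod_{j\ne i}y_j.$$

For $\lambda$ as above, let $\hat\lambda:B\to\mathbf R$ be the real linear map $y\otimes z\mapsto\lambda(y)z$. Lemma 2.1(b) says that

$$f^i(\lambda_i)=\hat\lambda_i\big(m_i(F)\big).\tag{1}$$

So we need to prescribe all the $m_i(F)$ at once.

Let $I$ be the kernel of the multiplication map $B\to\mathbf R$, and put $\delta y=y\otimes1-1\otimes y$. If $\sum y_lz_l=0$, then $\sum y_l\otimes z_l=\sum\delta y_l\,(1\otimes z_l)$. Hence $I$ consists of the sums of elements $\delta y\,(1\otimes z)$.

**LEMMA 2.2** *Let $n\ge3$. Suppose $r\in\mathbf R$ and $b_1,\dots,b_n\in I$ satisfy $\sum b_i\equiv\delta r \pmod{I^2}$. Then there is $F\in R$ with $m_i(F)=1\otimes r+b_i$ for all $i$. In particular, $m(F)=r$.*

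*Proof.* Let $J\subseteq B^n$ be the image of $(m_1,\dots,m_n)$. It is a subring. For $b\in I$ and $i\ne1$, let $w_i(b)\in B^n$ have $-b$ in position $1$, $b$ in position $i$, and zeros elsewhere.

Choose $k\notin\{1,i\}$. The image of $(y^{(i)}-y^{(1)})z^{(k)}$ is $w_i(\delta y\,(1\otimes z))$. By additivity, $w_i(b)\in J$ for every $b\in I$. Since $w_2(b)\,w_3(b')=(bb',0,\dots,0)$, the ring $J$ also contains $I^2\times0\times\dots\times0$.

The required tuple is the sum of three elements of $J$: the image of $r^{(1)}$, the tuple $\sum_{i\ge2}w_i(b_i)$, and $(\sum_ib_i-\delta r,0,\dots,0)$. •

**PROPOSITION 2.3** *(Lifting criterion) Let $n\ge3$, let $\mu\in\mathbf R^S$, and let $V_1,\dots,V_n$ be subspaces of $\mathbf R^S$ with intersection $V$. The following are equivalent.*

*(i) $\mu$ has an adapted rational lift.*

*(ii) Condition (D) holds.*

*(iii) For every $\epsilon>0$, $\mu$ has an adapted $\epsilon$-lift.*

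*Proof.* That (iii) implies (i) is clear, and that (i) implies (ii) is Lemma 1.2. Assume (ii).

Let $dy$ be the class of $\delta y$ in the real vector space $I/I^2$ (the space of Kähler differentials). The identity

$$\delta(yz)=\delta y\,\delta z+\delta y\,(1\otimes z)+\delta z\,(1\otimes y)$$

shows that $\ell\circ d$ is a derivation for every real linear functional $\ell$ on $I/I^2$.

Choose $\beta_1,\dots,\beta_p\in I$ whose classes $\bar\beta_l$ form a basis of the span of the $d\mu(s)$, $s\in S$. Write

$$d\mu(s)=\sum_lv_l(s)\,\bar\beta_l,\qquad v_l\in\mathbf R^S.$$

Extending the coordinate functionals to $I/I^2$, we obtain derivations $\partial_l$ with $\partial_l\mu=v_l$. By (D), $v_l$ belongs to $V^\perp=V_1^\perp+\dots+V_n^\perp$. Write $v_l=\sum_iv_{il}$ with $v_{il}\in V_i^\perp$, and set

$$b_i(s)=\sum_l\beta_l\,\big(1\otimes v_{il}(s)\big)\in I.$$

Then $\sum_ib_i(s)\equiv\delta\mu(s)\pmod{I^2}$. Lemma 2.2, applied for each $s$, yields $F\in R^S$ with $m(F)=\mu$ and $m_i(F(s))=1\otimes\mu(s)+b_i(s)$.

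Let $f$ be the $\epsilon$-lift of Lemma 2.1. By (1),

$$f^i(\lambda_i)=\mu+\sum_l\hat\lambda_i(\beta_l)\,v_{il}\ \in\ \mu+V_i^\perp.$$

So $f$ is adapted. •

## 3 Dismissing the mediator

Now $\mu$ is again an outcome with support $S$. Vectors in $\mathbf R^S$ are extended by zero to $T\times A$.

**LEMMA 3.1** *Let $f$ be an $\epsilon$-lift of $\mu$, where $2\epsilon<\min_S\mu$. There is a $2\epsilon$-lift $\tilde f$, on the same random variables, whose values are outcomes. Moreover, $\tilde f^C(\omega_C)=f^C(\omega_C)$ whenever all the mass functionals equal $1$ at $f^C(\omega_C)$.*

*Proof.* Let $S_t=\{a:(t,a)\in S\}$, and define a rational affine map $\Pi$ of $\mathbf R^S$ by

$$(\Pi\nu)(t,a)=\nu(t,a)+\frac{1-\sum_{a'\in S_t}\nu(t,a')}{|S_t|}.$$

It retracts $\mathbf R^S$ onto the set where all masses are $1$, and $\|\Pi\nu-\mu\|\le2\|\nu-\mu\|$. Affine maps commute with conditional expectations, so $\tilde f=\Pi\circ f$ will do. •

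A lift whose values are outcomes defines a finite extension, which we call its *machine*. Player $i$ privately submits a pair $(t_i',\omega_i)\in T_i\times\Omega_i$. The machine draws $a$ from the rational distribution $f(\omega)(t',\cdot)$, and tells $a_i$ to player $i$. The *honest* strategy is to report the true type, draw $\omega_i$ with its given distribution, and obey.

To replace the machine by talk, we use the theorem of Ben-Or, Goldwasser and Wigderson on perfectly secure computation [BGW]; a complete proof is in [AL]. In our terms it says the following.

> Let $n>3k$, and let $h:X_1\times\dots\times X_n\to A$ be a map of finite sets. There are a finite cheap talk and randomized plans $\sigma_i(x_i)$, for $x_i\in X_i$, with this property. Suppose a set $C$ of at most $k$ players (possibly empty) pool their information and follow any joint plan. Then there is a random pair $(x_C,\phi)$, with $x_C\in X_C$ and $\phi:A_C\to A_C$, such that for every $x_{-C}$, when the others follow the plans $\sigma_j(x_j)$, the final action profile is distributed as $(\phi(a_C),a_{-C})$, where $a=h(x_C,x_{-C})$.

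**LEMMA 3.2** *Let $n>3k$, and let $f$ be a rational lift of $\mu$ whose values are outcomes. There are a finite cheap talk and strategies with outcome $\mu$, against which every joint plan of a set $C$ of at most $k$ players has the same effect as a mixture of operations of the following form:*

*fix $t'_C$, $\omega_C$ and $\phi:A_C\to A_C$; draw $a$ from $f^C(\omega_C)\big((t'_C,t_{-C}),\cdot\big)$; replace $a_C$ by $\phi(a_C)$.*

*The mixture does not depend on the types $t_{-C}$ of the other players.*

*Proof.* Let $M$ be a common denominator of the values of $f$. For each $(t,\omega)$, choose $h_{t,\omega}:\mathbf Z/M\to A$ carrying the uniform distribution to $f(\omega)(t,\cdot)$. Put $X_i=T_i\times\Omega_i\times\mathbf Z/M$ and

$$h\big((t_i,\omega_i,\rho_i)_{i\in N}\big)=h_{t,\omega}\Big(\sum_i\rho_i\Big).$$

Player $i$ draws $\omega_i$, independently draws a uniform $\rho_i$, and follows $\sigma_i(t_i,\omega_i,\rho_i)$.

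Apply the quoted theorem, and condition on $(x_C,\phi)$. Some player is outside $C$, so $\sum\rho_i$ is uniform and independent of $\omega_{-C}$. Averaging over these gives the stated operation. Taking $C$ empty shows that the outcome is $\mu$. •

*Proof of sufficiency in the Theorem.* Let $\mu$ be a communication equilibrium satisfying (D), with $n\ge3$. There are finitely many functionals $U_i^{\tau,\tau',\phi}$. Choose $\epsilon$ so small that $2\epsilon<\min_S\mu$, and that each non-binding functional remains below the corresponding $U_i^\tau(\mu)$ on the ball of radius $2\epsilon$ about $\mu$.

Proposition 2.3 gives an adapted $\epsilon$-lift. Every $V_i$ contains the mass functionals, so Lemma 3.1 converts it into an adapted $2\epsilon$-lift $f$ whose values are outcomes.

Consider the machine of $f$ or, if $n\ge4$, the talk of Lemma 3.2 with $k=1$. In both, honest play has outcome $\mu$. In both, any plan gives type $\tau$ of player $i$ a weighted payoff that is an average of numbers

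$$U_i^{\tau,\tau',\phi}\big(f^i(\omega_i)\big).$$

If the functional is binding, this number equals $U_i^\tau(\mu)$, because $f$ is adapted. Otherwise it is smaller, by the choice of $\epsilon$. So honest play is a Nash equilibrium. •

Call an outcome *attainable* if it arises from a Nash equilibrium of a finite cheap talk.

**COROLLARY 3.3** *Let $n\ge4$.*

*(a) Every communication equilibrium with algebraic probabilities is attainable, for arbitrary real payoffs and prior.*

*(b) Suppose the payoffs and the prior are algebraic. A communication equilibrium $\mu$ is attainable if and only if $c\cdot\mu$ is algebraic for every $c\in V$ with algebraic entries. In particular, every extreme communication equilibrium is attainable.*

*Proof.* In (a), $\partial\mu=0$. In (b), each $V_i$ is defined over the real algebraic numbers, so $V$ has a basis of algebraic vectors. For these, $c\cdot\partial\mu=\partial(c\cdot\mu)$. The extreme points of a polytope defined by inequalities with algebraic coefficients have algebraic entries. •

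A correlated equilibrium is *strict* if each recommended action is the unique best reply, given the recommendation.

**COROLLARY 3.4** *Let $n\ge4$, and let $\mu$ be a strict correlated equilibrium with support $S$. If the restrictions of $u_1,\dots,u_n$ to $S$ are all nonconstant and are affine functions of one another, then $\mu$ is attainable if and only if $\sum_{a\in S}u_1(a)\,\partial\mu(a)=0$ for all derivations. In every other case, $\mu$ is attainable.*

*Proof.* By strictness, a functional is binding only if its $\phi$ fixes all recommended actions. Hence $V_i$ is spanned by $\mathbf 1$ and $u_i|_S$. In the first case, $V=V_1$. Otherwise $V=\mathbf R\mathbf 1$, and $\mathbf 1\cdot\partial\mu=\partial1=0$. •

## 4 Conspiracies

For algebraic outcomes, there is a lift that does not depend on the game and that resists coalitions. Let $\mathcal C$ be a nonempty family of proper subsets of $N$. The hypothesis on $\mathcal C$ in the next result is known in secure computation as the $Q^{(2)}$ condition of Hirt and Maurer [HM].

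**PROPOSITION 4.1** *Suppose that no two members of $\mathcal C$ cover $N$, and that $\mu\in\mathbf R^S$ has algebraic entries. For every $\epsilon>0$, there is an $\epsilon$-lift of $\mu$ with $f^C\equiv\mu$ for all $C\in\mathcal C$.*

*Proof.* Let $\theta$ be a primitive element of the field generated by the entries of $\mu$, with complex conjugates $\theta_1=\theta,\theta_2,\dots,\theta_D$. Let $L_1,\dots,L_D$ be the Lagrange interpolation polynomials for these points. Fix $s\in S$, and write $\mu(s)=q(\theta)$ with $q$ a rational polynomial.

For $r\in\{1,\dots,D\}^n$, say that $l$ *prevails* in $r$ if $\{j:r_j\ne l\}$ is contained in a member of $\mathcal C$. At most one index prevails, since the sets belonging to two different indices cover $N$. Put $v(r)=q(\theta_l)$ if $l$ prevails, and $v(r)=0$ if none does. Define

$$P_s(y_1,\dots,y_n)=\sum_rv(r)\prod_jL_{r_j}(y_j).$$

The Galois group of $\mathbf Q(\theta_1,\dots,\theta_D)$ permutes the summands, so $P_s$ has rational coefficients.

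Let $C\in\mathcal C$, and substitute $y_j=\theta$ for all $j\notin C$. Only the terms with $r_j=1$ for all $j\notin C$ survive, and in these the index $1$ prevails. The result is

$$q(\theta)\prod_{j\in C}\sum_lL_l(y_j)=\mu(s),$$

identically in the remaining variables.

Apply Lemma 2.1 to $F(s)=P_s(\theta^{(1)},\dots,\theta^{(n)})$. The identity gives $m(F)=\mu$. Together with part (b) of that lemma and $\lambda_j(1)=1$, it gives $f^C\equiv\mu$. •

**COROLLARY 4.2** *Let $n>3k$, and let $\mu$ be an outcome with algebraic probabilities. There are a finite cheap talk and strategies with outcome $\mu$, against which a coalition of at most $k$ players can achieve only what it could achieve by lying to, and disobeying, the mediator $\mu$. They do not depend on the payoffs or the prior.*

*Proof.* Apply Proposition 4.1 to the sets of size at most $k$, and then Lemmas 3.1 and 3.2. •

When two coalitions do cover $N$, the obstruction is a version of the familiar fact that a rational matrix game has a rational value.

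**LEMMA 4.3** *If a rational lift satisfies $f^C\equiv\mu$ and $f^{N\setminus C}\equiv\mu$, then $\mu$ is rational.*

*Proof.* Fix $s$, and regard $f(\cdot)(s)$ as a rational matrix $H$, with rows indexed by $\Omega_C$ and columns by $\Omega_{N\setminus C}$. There are probability vectors $x,y$ with $x^TH=\mu(s)\mathbf 1^T$ and $Hy=\mu(s)\mathbf 1$. The rational linear system $Hy'=p\mathbf 1$, $\sum y'_j=1$, in the unknowns $(y',p)$, has a real solution, and therefore a rational one. For that solution, $p=x^THy'=\mu(s)$. •

Let $p$ be a distribution on a finite set $Z$. A *finite lottery for $p$, controlled against $\mathcal C$,* consists of independent finite-valued messages $\omega_i$ and a function $h(\omega)\in Z$. We require that $h$ have distribution $p$ whenever the messages of one member of $\mathcal C$ are fixed arbitrarily.

**PROPOSITION 4.4** *Such a lottery exists:*

*(a) if and only if $p$ is rational, when two members of $\mathcal C$ cover $N$;*

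*(b) if and only if $p$ is algebraic, when $\mathcal C$ covers $N$ but no two of its members do;*

*(c) for every $p$, when $\mathcal C$ does not cover $N$.*

*In particular, against all coalitions of $k$ players, the possible distributions are the algebraic ones if $1\le k<n/2$, and the rational ones if $n/2\le k<n$.*

*Proof.* Given a lottery, let $f(\omega)$ be the point mass at $h(\omega)$. This is a rational lift of $p$, and $f^C\equiv p$ for every subset $C$ of a member of $\mathcal C$. In case (a), Lemma 4.3 shows that $p$ is rational. In case (b), Lemma 1.2 with all $V_i=\mathbf R^Z$ shows that every derivation kills $p$, so $p$ is algebraic.

Conversely, in case (a), add uniform residues modulo a common denominator. In case (b), apply Proposition 4.1 and Lemma 3.1 on the support of $p$, and then sample from $f(\omega)$ by adding residues, as in Lemma 3.2. In case (c), let an uncovered player draw the outcome. •

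## 5 Examples

**EXAMPLE 1** *A jointly controlled coin of bias $1/\sqrt2$.*

Let $p=1/\sqrt2$. Three players each toss a coin of bias $p$, and announce the results $y_i\in\{0,1\}$ simultaneously. The outcome is heads if exactly two announce $1$, and tails if none does. If an odd number do, a jointly controlled fair coin decides. Given the announcements, heads has probability

$$\tfrac12(y_1+y_2+y_3)-y_1y_2y_3.$$

Averaging over $y_2$ and $y_3$ gives $\tfrac12y_1+p-p^2y_1=p$, whatever player $1$ says. The other players are symmetric. By Proposition 4.4(a), no finite lottery does this for two players.

**EXAMPLE 2** *A mixture of two equilibria that is attainable only for algebraic weights.*

Suppose a game of complete information has two strict pure Nash equilibria, and no player is indifferent between them. Let $\mu$ give them probabilities $p$ and $1-p$, with $0<p<1$. Then every $V_i$ is all of $\mathbf R^S$.

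For $n=2$, Lemmas 1.1 and 4.3 force $p$ to be rational in any finite extension. For $n\ge3$, condition (D) forces $p$ to be algebraic. In both cases, the permitted values are attained by announcing the messages of Proposition 4.4 publicly and playing the selected equilibrium.

The hypotheses survive small changes in the payoffs. So there is a nonempty open set of games having correlated equilibria that no finite cheap talk attains.

**EXAMPLE 3** *A third equilibrium removes the obstruction.*

Let each of $n\ge4$ players choose one of three venues. Player $i$ receives $z_{il}>0$ if all choose venue $l$, and $0$ if they disagree. Suppose that no player is indifferent between two venues, and that $(1,1,1)$, $(z_{1l})_l$ and $(z_{2l})_l$ are linearly independent.

The lotteries over the venues form a triangle of strict correlated equilibria. By Corollary 3.4, every interior point is attainable, including the transcendental ones. By Example 2, only the algebraic points of the edges are. Thus the attainable outcomes form a set that is neither closed nor convex.

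**EXAMPLE 4** *A transcendental lottery in a game of common interest.*

Keep the three venues, but give every player the payoffs $(1,2,1+z)$, where $z\in(0,1)$ is transcendental. Let

$$\mu=\Big(\frac{(1-z)^2}2,\ \frac{1-z^2}2,\ z\Big).$$

The condition of Corollary 3.4 is $\partial\mu_2+z\,\partial\mu_3=0$, and it holds. So $\mu$ is attainable.

Here a lift can be written down. Let $Y_1,Y_2,Y_3$ be independent two-valued rational random variables, close to $z$ and with mean $z$. Give the third venue probability $Y_1$, the second

$$\tfrac12\,(1-Y_1Y_2-Y_1Y_3+Y_2Y_3),$$

and the first the remainder. Neither $Y_2$ nor $Y_3$ affects the conditional distribution. Player $1$ can move it, but only in the direction $(z-1,-z,1)$, which leaves the payoff unchanged.

With payoffs $(1,2,3)$ instead, the same $\mu$ is not attainable, since $\mu_2+2\mu_3$ is transcendental.
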